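\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Nom}{Nom}

\begin{document}
\title[Wang's theorem for supermanifolds]{A short proof of Wang's theorem\\ for homogeneous supermanifolds}
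\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Let $M$ be a supermanifold with a transitive action of a Lie supergroup $G$, and let $(G_0,\fg)$ be the super Harish-Chandra pair of $G$. Santi showed that the $G$-invariant linear connections on $M$ are classified by Nomizu maps and coincide with the $(G_0,\fg)$-invariant ones. This article gives a short, self-contained proof of both statements. A connection is regarded as the scalar operator $(X,Y,f)\mapsto(\nabla_XY)f$ and is transported by the action. Existence, uniqueness and the agreement of the two notions of invariance then follow from one vanishing lemma for superfunctions.

\tableofcontents

\section*{Introduction}
Invariant linear connections on a homogeneous manifold are described by linear data at one point. This was found by Nomizu (\cite{No}) for reductive spaces and by Wang (\cite{Wa}) in general; see also \cite[Ch.~X]{KN}. For homogeneous supermanifolds with even stability subgroup, the correspondence is stated in \cite{Co}. A version for connection forms on homogeneous principal superbundles is given in \cite[Prop.~6.2]{Ed}. Our subject is the main theorem of \cite[\S4.3.1]{Sa}, whose terms are recalled in Section~\ref{connections}.

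\begin{introtheorem}[\cite{Sa}]
For any homogeneous $G$-supermanifold $M$ and any $p\in M_0$,
\[
\Conn(M)^{G}=\Conn(M)^{(G_0,\fg)},
\]
and $\nabla\mapsto L^\nabla_p$ maps this set bijectively onto the set $\Nom_p(M)$ of Nomizu maps.
\end{introtheorem}

The stability subgroup may have an odd part, and no connectedness, reductivity or effectiveness is assumed.

The proof in \cite{Sa} has three substantial ingredients. A long coordinate calculation passes from $G$-invariance to infinitesimal invariance. Uniqueness rests on a vanishing lemma for tensor fields, proved by induction on iterated Lie derivatives. Existence goes through a correspondence between connections on $G/H$ and projectable connections along $G\to G/H$. The proof below needs none of the three, and it uses no principal bundles or enveloping algebras.

The idea is to work with superfunctions only. On an ordinary manifold, take a connection $D$ near $p$ with the prescribed Nomizu map. The invariant connection is then given by
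\[
\big((\nabla_XY)f\big)(gp)=\big((D_{g^*X}\,g^*Y)(g^*f)\big)(p).
\]
In the super-setting the right-hand side still makes sense as a superfunction on $G$. It depends equivariantly on $(X,Y,f)$, whatever $D$ is, so everything about it can be tested at the identity of $G$. The same expression, with $p$ allowed to vary, compares the two notions of invariance.

Recovering an invariant operator from its value at a base point is the classical idea of Frobenius reciprocity (\cite[\S1.4]{CS}). Super-versions appear in \cite{Al} and, for scalar differential operators, in \cite[\S3]{Sh}. We borrow the idea but use none of these results. Lemma~\ref{vanishing} is a scalar relative of the vanishing lemma of \cite{Sa} and is implicit in Koszul's description of superfunctions on $G$ (\cite{Kz}). Lemma~\ref{descent} is due to Kostant (\cite{Kt}). The calculation in Lemma~\ref{point}\,c) is the usual one, found in part ii) of the proof in \cite{Sa}, read here as an equivalence. All three lemmas are proved below. Our contribution is the reduction of the whole theorem to them, by means of the operator~\eqref{Q}.

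Section~\ref{prelim} contains the vanishing lemma. Section~\ref{homogeneous} fixes the notation for actions. Section~\ref{connections} introduces the transport of a connection and proves the theorem. Kostant's lemma is proved in the Appendix.

\medskip
\noindent{\bf Notation.}
We write $M_0$, $\cA(M)$ and $\cT(M)$ for the body, the global superfunctions and the global vector fields of $M$. The value of a vector field at $p\in M_0$ is $X|_p=\ev_p\circ X\in T_pM$. A diffeomorphism $\phi$ acts on vector fields by $\phi^*X=\phi^*\circ X\circ(\phi^*)^{-1}$. Brackets are supercommutators, and elements are homogeneous whenever their parity $|\cdot|$ occurs.

\section{Preliminaries of supergeometry}\label{prelim}

\subsection{Supermanifold}
All supermanifolds are real and smooth. We use three foundational facts (\cite{CCF,DM,Kt}).
\begin{itemize}
\item[(S1)] Partitions of unity exist. Hence germs extend to global sections, vector fields are the derivations of $\cA(M)$, and a connection may be prescribed on global vector fields.
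\item[(S2)] A submersion is a projection in suitable local coordinates. Hence pull-back by a surjective submersion is injective.
\item[(S3)] A square matrix of superfunctions is invertible if its value at every point is invertible.
\end{itemize}

\subsection{Lie supergroup}
Let $G$ be a Lie supergroup with multiplication $m$ and identity $e$, and let $\fg$ be its Lie superalgebra of left-invariant vector fields. For $g\in G_0$ and $A\in\fg$, the translations $\ell_g,r_g$ and the right-invariant field $A^R$ with the same value at $e$ as $A$ are given by
\begin{align*}
\ell_g^*&=(\ev_g\otimes\Id)\circ m^*, & A^R&=(A|_e\otimes\Id)\circ m^*,\\
r_g^*&=(\Id\otimes\ev_g)\circ m^*, & A&=(\Id\otimes A|_e)\circ m^*.
\end{align*}
By associativity, every operator in the first row supercommutes with every operator in the second. The values of the fields in either row form the whole tangent space at each point of $G_0$. On a product $G\times N$ we let $\ell_g^*$ and $A^R$ act through the first factor.

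\begin{lemma}\label{vanishing}
Let $I\subseteq\cA(G\times N)$ be a linear subspace stable under all $\ell_g^*$ and all $A^R$. If every element of $I$ restricts to zero on $\{e\}\times N$, then $I=0$.
\end{lemma}
\begin{proof}
By stability under $\ell_g^*$, the elements of $I$ restrict to zero on every slice $\{g\}\times N$. Take a chart $V$ of $G$ with odd coordinates $\xi_k$, and let $J$ be the left ideal of $\cA(V\times N)$ generated by $I$. Its elements also vanish on the slices. It is stable under the $A^R$ by the Leibniz rule. It is therefore stable under each $\partial/\partial\xi_k$, which by (S3) is an $\cA(V)$-linear combination of the $A^R$.

Expand $F\in I$ as $\sum_\alpha\xi^\alpha F_\alpha$ with $F_\alpha\in\cA(V_0\times N)$. On every slice, $F_\alpha$ agrees up to sign with $\partial_\xi^\alpha F\in J$. Hence all $F_\alpha$ vanish.
\end{proof}

\section{Homogeneous supermanifolds}\label{homogeneous}

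\subsection{Action of a Lie supergroup}
Let $\rho:G\times M\to M$ be an action. Each $g\in G_0$ gives a diffeomorphism of $M$, and each $A\in\fg$ a fundamental vector field:
\[
g^*=(\ev_g\otimes\Id)\circ\rho^*,\qquad \hat A=(A|_e\otimes\Id)\circ\rho^*.
\]
Applying $\ev_g$ or $A|_e$ to the first factor of the axiom $(m^*\otimes\Id)\circ\rho^*=(\Id\otimes\rho^*)\circ\rho^*$ gives
\begin{equation}\label{intertwine}
\ell_g^*\circ\rho^*=\rho^*\circ g^*,\qquad A^R\circ\rho^*=\rho^*\circ\hat A.
\end{equation}
We also use the standard identities (\cite{BCC,DM})
\begin{equation}\label{fundamental}
g^*\hat A=\widehat{\Ad_{g^{-1}}A},\qquad [\hat B,\hat A]=-\widehat{[B,A]}.
\end{equation}

\subsection{Orbit map and isotropy representation}
Fix $p\in M_0$. Let $j:G\to G\times M$ be the inclusion of $G\times\{p\}$, and let $\pi=\rho\circ j$ be the orbit map. Since $j^*$ commutes with $\ell_g^*$ and $A^R$, equations \eqref{intertwine} also hold with $\pi$ in place of $\rho$.

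\begin{definition}
The $G$-supermanifold $M$ is {\bf homogeneous} if $\pi$ is a surjective submersion. The {\bf stability subgroup} at $p$ is the pair $H=(H_0,\fh)$, where
\[
H_0=\{h\in G_0\mid hp=p\},\qquad \fh=\{B\in\fg\mid \hat B|_p=0\}.
\]
\end{definition}

In the homogeneous case $A\mapsto\hat A|_p$ identifies $\fg/\fh$ with $T_pM$. The {\bf isotropy representation} of $h\in H_0$ and $B\in\fh$ on $v\in T_pM$ is
\[
\lambda(h)v=v\circ h^*,\qquad \lambda(B)v=(-1)^{|B||v|}\,v\circ\hat B.
\]
Thus, for every vector field $X$,
\begin{equation}\label{isotropy}
(h^*X)|_p=\lambda(h)^{-1}X|_p,\qquad [\hat B,X]|_p=-\lambda(B)X|_p.
\end{equation}

\begin{lemma}[\cite{Kt}]\label{descent}
Let $M$ be homogeneous. If $F\in\cA(G)$ satisfies $r_h^*F=F$ and $BF=0$ for all $h\in H_0$ and $B\in\fh$, then $F=\pi^*f$ for a unique $f\in\cA(M)$.
\end{lemma}
The proof is in the Appendix.

\section{Invariant superconnections on a homogeneous supermanifold}\label{connections}

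\subsection{Superconnection}
A {\bf linear connection} on $M$ is an even $\bR$-bilinear operation on vector fields such that, for all superfunctions $u$,
\begin{equation}\label{rules}
\nabla_{uX}Y=u\nabla_XY,\qquad \nabla_X(uY)=(Xu)Y+(-1)^{|X||u|}u\nabla_XY.
\end{equation}
Its pull-back $\rho^*\nabla$ differentiates derivations along $\rho$ in the direction of vector fields $Z$ on $G\times M$. It obeys the rules \eqref{rules} over $\cA(G\times M)$, and in coordinates $\eta^k$ of $M$ it is fixed by
\begin{equation}\label{pullback}
(\rho^*\nabla)_Z(\rho^*\circ Y)=\sum_k Z(\rho^*\eta^k)\;\rho^*\circ\nabla_{\partial/\partial\eta^k}Y.
\end{equation}

\begin{definition}[{\cite[\S4.2]{Sa}}]
The set $\Conn(M)^G$ consists of the linear connections for which
\begin{equation}\label{Ginv}
(\rho^*\nabla)_{\Id\otimes X}\big((\Id\otimes Y)\circ\rho^*\big)=(\Id\otimes\nabla_XY)\circ\rho^*
\end{equation}
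for all $X,Y\in\cT(M)$. The set $\Conn(M)^{(G_0,\fg)}$ consists of those for which
\begin{equation}\label{pairinv}
\begin{aligned}
g^*(\nabla_XY)&=\nabla_{g^*X}\,g^*Y,\\
[\hat A,\nabla_XY]&=\nabla_{[\hat A,X]}Y+(-1)^{|A||X|}\nabla_X[\hat A,Y]
\end{aligned}
\end{equation}
for all $X,Y\in\cT(M)$, $g\in G_0$ and $A\in\fg$.
\end{definition}

Put $W=\cT(M)\otimes_\bR\cT(M)\otimes_\bR\cA(M)$. For $w=X\otimes Y\otimes f$ set
\begin{align*}
g^*w&=g^*X\otimes g^*Y\otimes g^*f,\\
\hat A\cdot w&=[\hat A,X]\otimes Y\otimes f+(-1)^{|A||X|}X\otimes[\hat A,Y]\otimes f\\
&\qquad+(-1)^{|A|(|X|+|Y|)}X\otimes Y\otimes\hat Af.
\end{align*}
We regard a connection as the linear map
\[
\nabla:W\to\cA(M),\qquad \nabla(w)=(\nabla_XY)f.
\]
Conditions \eqref{pairinv} then become
\begin{equation}\label{scalarinv}
\nabla(g^*w)=g^*\big(\nabla(w)\big),\qquad \nabla(\hat A\cdot w)=\hat A\big(\nabla(w)\big).
\end{equation}

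\begin{definition}
A linear map $K:W\to\cA(G\times N)$ is {\bf equivariant} if
\[
K(g^*w)=\ell_g^*K(w),\qquad K(\hat A\cdot w)=A^RK(w)
\]
for all $w\in W$, $g\in G_0$ and $A\in\fg$. Here $N$ may be a point.
\end{definition}

Two observations will be used repeatedly.
\begin{itemize}
\item[(E1)] Equivariant maps that agree after restriction to $\{e\}\times N$ are equal. Indeed, Lemma~\ref{vanishing} applies to the image of their difference.
\item[(E2)] A connection $\nabla$ lies in $\Conn(M)^{(G_0,\fg)}$ if and only if $\rho^*\circ\nabla$ is equivariant. This follows from \eqref{intertwine}, \eqref{scalarinv} and the injectivity of $\rho^*$. For homogeneous $M$, the same holds with $\pi$ in place of $\rho$.
\end{itemize}

\subsection{Transport of a superconnection}
Call a vector field on $G\times M$ {\it vertical} if it annihilates the superfunctions pulled back from $G$. The morphism $\Phi=\langle\mathrm{pr}_G,\rho\rangle$ is a diffeomorphism of $G\times M$ over $G$. For $X\in\cT(M)$, it follows that $X^\rho:=\Phi^*(\Id\otimes X)$ is the unique vertical field with
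\[
X^\rho\circ\rho^*=\rho^*\circ X.
\]
This uniqueness and \eqref{intertwine} give
\begin{equation}\label{lift}
(uX)^\rho=(\rho^*u)X^\rho,\qquad \ell_g^*X^\rho=(g^*X)^\rho,\qquad [A^R,X^\rho]=[\hat A,X]^\rho.
\end{equation}

Let $D$ be {\it any} linear connection on an open subsupermanifold $U\subseteq M$. Extend it to vertical fields on $G\times U$ by the rules \eqref{rules}, keeping the same Christoffel symbols. The {\bf transport} of $D$ is the linear map
\begin{equation}\label{Q}
Q^D:W\to\cA(G\times U),\qquad Q^D(X\otimes Y\otimes f)=(D_{X^\rho}Y^\rho)(\rho^*f).
\end{equation}

\begin{lemma}\label{transport}
\leavevmode
\begin{itemize}
\item[a)] The map $Q^D$ is equivariant, and $Q^D(w)$ restricts to $D(w)$ on $\{e\}\times U$.
\item[b)] A connection $\nabla$ on $M$ lies in $\Conn(M)^G$ if and only if $Q^\nabla=\rho^*\circ\nabla$.
\end{itemize}
\end{lemma}
\begin{proof}
a) The operators $\ell_g^*$ and $A^R$ supercommute with the coordinate derivatives of $U$. The first fixes the Christoffel symbols and the second annihilates them. So for vertical $Z,Z'$,
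\begin{align*}
\ell_g^*(D_ZZ')&=D_{\ell_g^*Z}\,\ell_g^*Z',\\
[A^R,D_ZZ']&=D_{[A^R,Z]}Z'+(-1)^{|A||Z|}D_Z[A^R,Z'].
\end{align*}
Together with \eqref{intertwine} and \eqref{lift}, this is the equivariance of $Q^D$. Formula \eqref{Q} involves derivatives along $U$ only, so it commutes with restriction to $\{e\}\times U$. There $X^\rho,Y^\rho,\rho^*f$ become $X,Y,f$.

b) For vertical $Z,Z'$ put
\[
\Theta(Z,Z')=(\rho^*\nabla)_Z(Z'\circ\rho^*)-(\nabla_ZZ')\circ\rho^*.
\]
Both terms obey the same rules \eqref{rules}, so $\Theta$ is bilinear over superfunctions, with the usual signs. The fields $\Id\otimes X$ locally generate all vertical fields, so \eqref{Ginv} means $\Theta=0$. Their images $X^\rho$ under $\Phi^*$ are local generators too, and \eqref{pullback} gives
\[
\Theta(X^\rho,Y^\rho)f=\rho^*\big((\nabla_XY)f\big)-Q^\nabla(X\otimes Y\otimes f).\qedhere
\]
\end{proof}

\subsection{Nomizu map}
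In this subsection $M$ is homogeneous.

\begin{definition}[{\cite[\S4.2]{Sa}}]\label{nomizu}
The set $\Nom_p(M)$ of {\bf Nomizu maps} consists of the even linear maps $L:\fg\to\gl(T_pM)$ such that, for all $A\in\fg$, $B\in\fh$ and $h\in H_0$,
\begin{itemize}
\item[1)] $L(B)=\lambda(B)$,
\item[2)] $L(\Ad_hA)=\lambda(h)L(A)\lambda(h)^{-1}$,
\item[3)] $L([B,A])=[L(B),L(A)]$.
\end{itemize}
\end{definition}

Let $D$ be any connection defined near $p$. The expression $D_{\hat A}Y-[\hat A,Y]$ is linear over superfunctions in $Y$. Hence there is an even linear map $L^D_p:\fg\to\gl(T_pM)$ defined by
\begin{equation}\label{L}
(D_{\hat A}Y)|_p=L^D_p(A)\,Y|_p+[\hat A,Y]|_p.
\end{equation}
It always satisfies 1): for $A\in\fh$ the left-hand side vanishes, and \eqref{isotropy} applies.

\begin{lemma}\label{point}
\leavevmode
\begin{itemize}
\item[a)] The map $L^D_p$ and the functional $w\mapsto D(w)(p)$ determine each other.
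\item[b)] Every even linear map $L$ satisfying {\rm 1)} equals $L^D_p$ for some $D$ defined near $p$.
\item[c)] The map $L^D_p$ is a Nomizu map if and only if, for all $w\in W$, $h\in H_0$ and $B\in\fh$,
\begin{equation}\label{stable}
D(h^*w)(p)=D(w)(p),\qquad D(\hat B\cdot w)(p)=0.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
a) The vector $(D_XY)|_p$ depends on $X$ only through $X|_p$, and the values $\hat A|_p$ exhaust $T_pM$. So the claim follows from \eqref{L}.

b) In a chart at $p$, let $D^0$ have zero Christoffel symbols. The map $L-L^{D^0}_p$ vanishes on $\fh$, so it factors through an even linear map $T_pM\to\gl(T_pM)$. Take the components of this map as the constant Christoffel symbols of $D$.

c) Write $L=L^D_p$ and $w=X\otimes Y\otimes f$. By \eqref{isotropy}, all terms of \eqref{stable} depend on $X$ only through $X|_p$, so we may take $X=\hat A$. From \eqref{fundamental}, \eqref{isotropy} and \eqref{L},
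\begin{align*}
D(h^*w)(p)-D(w)(p)&=\Big(\lambda(h)(D_{h^*\hat A}\,h^*Y)|_p-(D_{\hat A}Y)|_p\Big)f\\
&=\Big(\big(\lambda(h)L(\Ad_{h^{-1}}A)\lambda(h)^{-1}-L(A)\big)Y|_p\Big)f.
\end{align*}
Thus the first condition in \eqref{stable} is equivalent to 2).

With $\varepsilon=(-1)^{|A||B|}$, the number $D(\hat B\cdot w)(p)$ is obtained by applying to $f$ the sum of the three vectors
\begin{align*}
(D_{[\hat B,\hat A]}Y)|_p&=-L([B,A])Y|_p+[[\hat B,\hat A],Y]|_p,\\
\varepsilon\,(D_{\hat A}[\hat B,Y])|_p&=-\varepsilon\,L(A)L(B)Y|_p+\varepsilon\,[\hat A,[\hat B,Y]]|_p,\\
\lambda(B)(D_{\hat A}Y)|_p&=L(B)L(A)Y|_p-[\hat B,[\hat A,Y]]|_p.
\end{align*}
The double brackets cancel by the Jacobi identity, leaving $\big([L(B),L(A)]-L([B,A])\big)Y|_p$. Thus the second condition in \eqref{stable} is equivalent to 3).
\end{proof}

\subsection{Wang's theorem for supermanifolds}

\begin{theorem}\label{main}
The equality $\Conn(M)^G=\Conn(M)^{(G_0,\fg)}$ holds for every $G$-supermanifold $M$. If $M$ is homogeneous and $p\in M_0$, then
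\[
\Conn(M)^G\longrightarrow\Nom_p(M),\qquad \nabla\longmapsto L^\nabla_p,
\]
is a well-defined bijection.
\end{theorem}
\begin{proof}
{\bf i)} {\it The two notions of invariance agree.}
By Lemma~\ref{transport}\,a), the map $Q^\nabla$ is equivariant and agrees with $\rho^*\circ\nabla$ on $\{e\}\times M$. So by (E1), $\rho^*\circ\nabla$ is equivariant if and only if it equals $Q^\nabla$. By (E2) the former means $\nabla\in\Conn(M)^{(G_0,\fg)}$. By Lemma~\ref{transport}\,b) the latter means $\nabla\in\Conn(M)^G$.

\smallskip
{\bf ii)} {\it The map is well defined and injective.}
Let $\nabla$ be invariant. Evaluating \eqref{scalarinv} at $p$ gives \eqref{stable}, so $L^\nabla_p\in\Nom_p(M)$. By (E2) and (E1), the map $\pi^*\circ\nabla$ is determined by its value $w\mapsto\nabla(w)(p)$ at $e$. By Lemma~\ref{point}\,a), this value is determined by $L^\nabla_p$. Since $\pi^*$ is injective, $L^\nabla_p$ determines $\nabla$.

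\smallskip
{\bf iii)} {\it The map is surjective.}
Given $L\in\Nom_p(M)$, choose $D$ near $p$ with $L^D_p=L$, by Lemma~\ref{point}\,b). By Lemma~\ref{transport}\,a), the map
\[
K=j^*\circ Q^D:W\to\cA(G)
\]
is equivariant and $K(w)(e)=D(w)(p)$. Fix $h\in H_0$ and $B\in\fh$. The images of $r_h^*\circ K-K$ and of $B\circ K$ are stable under all $\ell_g^*$ and $A^R$, because $r_h^*$ and $B$ supercommute with these operators. Their elements vanish at $e$, by \eqref{stable}:
\begin{align*}
\big(r_h^*K(w)\big)(e)&=\big(\ell_h^*K(w)\big)(e)=D(h^*w)(p)=K(w)(e),\\
\big(BK(w)\big)(e)&=\big(B^RK(w)\big)(e)=D(\hat B\cdot w)(p)=0.
\end{align*}
Lemma~\ref{vanishing} gives $r_h^*K(w)=K(w)$ and $BK(w)=0$. By Lemma~\ref{descent}, each $K(w)$ is the pull-back of a unique superfunction on $M$. We may therefore define an operator $\nabla_XY$ on $\cA(M)$ by
\begin{equation}\label{formula}
\pi^*\circ\nabla_XY=j^*\circ(D_{X^\rho}Y^\rho)\circ\rho^*.
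\end{equation}

The right-hand side is a derivation along $\pi$ of parity $|X|+|Y|$. As $\pi^*$ is injective, $\nabla_XY$ is a vector field of that parity. By \eqref{lift},
\begin{align*}
D_{(uX)^\rho}Y^\rho&=(\rho^*u)\,D_{X^\rho}Y^\rho,\\
D_{X^\rho}(uY)^\rho&=\rho^*(Xu)\,Y^\rho+(-1)^{|X||u|}(\rho^*u)\,D_{X^\rho}Y^\rho.
\end{align*}
Inserting these in \eqref{formula} and cancelling $\pi^*=j^*\circ\rho^*$ gives \eqref{rules}, so $\nabla$ is a linear connection. Since $\pi^*\circ\nabla=K$ is equivariant, $\nabla$ is invariant by (E2) and i). Finally $\nabla(w)(p)=K(w)(e)=D(w)(p)$, whence $L^\nabla_p=L$ by Lemma~\ref{point}\,a).
\end{proof}

The reductive form of the theorem, which is the one stated in the introduction of \cite{Sa}, follows at once.

\begin{corollary}
Suppose that $M$ is homogeneous and that $\fh$ has a graded complement $\fm$ in $\fg$, stable under $\Ad_{H_0}$ and $\ad_\fh$. Then $\nabla\mapsto L^\nabla_p|_\fm$ is a bijection from $\Conn(M)^G$ onto the space $\Hom_\bR(\fm,\gl(\fm))^H$ of even linear maps equivariant under $H_0$ and $\fh$.
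\end{corollary}
\begin{proof}
Identify $\fm$ with $T_pM$ by $A\mapsto\hat A|_p$. By \eqref{fundamental} and \eqref{isotropy}, $\lambda(h)=\Ad_h|_\fm$ and $\lambda(B)=\ad_B|_\fm$. Condition 1) of Definition~\ref{nomizu} prescribes $L|_\fh$, and conditions 2) and 3) then hold automatically for $A\in\fh$. For $A\in\fm$ they say that $L|_\fm$ is equivariant.
\end{proof}

\section{Appendix}
\subsection*{Proof of Lemma \ref{descent}}
Uniqueness follows from (S2). The action axiom gives $m^*\circ\pi^*=(\Id\otimes\pi^*)\circ\rho^*$. Applying $\ev_h$ or $B|_e$ to the second factor, for $h\in H_0$ and $B\in\fh$, yields
\[
r_h^*\circ\pi^*=\pi^*,\qquad B\circ\pi^*=(\Id\otimes\hat B|_p)\circ\rho^*=0.
\]
Around $g\in G_0$ choose, by (S2), a coordinate box $(\pi^*\eta,t)$, where $\eta$ are coordinates on $M$. A basis of $\fh$ consists of $\dim G-\dim M$ vector fields that annihilate $\pi^*\eta$ and have independent values at each point. By (S3) they generate the same module as the fields $\partial/\partial t^k$. Hence $F$ does not depend on $t$, and on the box $F=\pi^*f_g$ for a superfunction $f_g$ on its image.

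Two points of $G_0$ over the same $q\in M_0$ differ by right multiplication by some $h\in H_0$. Since $r_h^*F=F$ and $\pi\circ r_h=\pi$, they give the same germ at $q$. The $f_g$ therefore agree on overlaps, and they glue to the required $f\in\cA(M)$.\qed

\end{document}
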